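# A short proof of the basic estimates for birth–death processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen (2010) gave an explicit criterion for the exponential convergence of a birth–death process, together with upper and lower estimates of the rate whose ratio is 4. This paper presents a short, self-contained proof of that theorem in the ergodic, non-ergodic and absorbing cases. The lower estimate comes from one explicit test function, built from a running minimum. The upper estimate is a summation by parts. The ergodic case follows from an identity between finite matrices. No spectral theory, capacity, Hardy inequality or splitting of the state space is needed.

**Contents**

1. Introduction
2. Absorbing (Dirichlet) boundaries: basic estimates
3. Dual approach (ergodic case)
4. Proof of the main theorem and an example
5. Notes

## 1. Introduction

Let $b_i$ and $a_i$ be the birth and death rates of a process on $\mathbb Z_+$, with $a_i,b_i>0$ for $i\ge1$, $a_0=0$ and $b_0\ge0$. If $b_0>0$, put $E=\{0,1,\dots\}$ and $\mu_0=1$. If $b_0=0$, the origin is absorbing, and we put $E=\{1,2,\dots\}$ and $\mu_1=1$. In both cases, define two measures on $E$ by

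$$\mu_{i+1}a_{i+1}=\mu_ib_i,\qquad \nu_i=\frac1{\mu_ib_i},\qquad i\in E .$$

We write $\mu[n,m]=\sum_{i=n}^m\mu_i$, and similarly for $\nu$. The conventions $1/0=\infty$ and $1/\infty=0$ are in force throughout.

Denote by $(p_{ij}(t):i,j\in E)$ the minimal process. Under the condition

$$\sum_{i\in E}(\mu_i+\nu_i)=\infty, \tag{1.1}$$

it is the unique process considered in Chen (2010). Only the following textbook facts about it will be used (see Anderson (1991, Chapters 2, 5 and 8)).

- **(F1)** We have $p_{ij}(t)=\lim_{N\to\infty}(e^{t\Omega_N})_{ij}$, where $\Omega_N$ is the $Q$-matrix restricted to $\{i\in E:i\le N\}$ with its diagonal unchanged. The functions $p_{ij}(t)$ are positive for $t>0$ and satisfy the backward Kolmogorov equation.
- **(F2)** The limit $\pi_j=\lim_{t\to\infty}p_{ij}(t)$ exists and does not depend on $i\in E$. It is zero if $b_0=0$ or $\sum_i\mu_i=\infty$.
- **(F3)** If $b_0>0$ and $\sum_i\nu_i=\infty$, then the process is recurrent, and hence nonexplosive.

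The quantity to be estimated is

$$\alpha^*=\sup\big\{\alpha\ge0:\ |p_{ij}(t)-\pi_j|=O(e^{-\alpha t})\text{ as }t\to\infty\text{ for all }i,j\in E\big\}.$$

When $b_0=0$, admitting the state $j=0$ (with a limit depending on $i$) would not change $\alpha^*$, because $p_{i0}'(t)=a_1p_{i1}(t)$.

The following result is Theorem 1.5 of Chen (2010). Our constants $\delta^{\rm DN}$, $\delta^{\rm ND}$, $\kappa^{\rm NN}$, $\kappa^{\rm DD}$ are denoted there by $\delta^{(4.4)}$, $\delta^{(3.1)}$, $\kappa^{(6.13)}$, $\kappa^{(7.5)}$, respectively.

**Theorem 1.1 (Criterion and basic estimates).** *Assume (1.1), and set*

$$\delta^{\rm DN}=\sup_{n\ge1}\ \mu[n,\infty)\sum_{i=1}^n\frac1{\mu_ia_i},\qquad \delta^{\rm ND}=\sup_{n\in E}\ \nu[n,\infty)\sum_{i\in E,\ i\le n}\mu_i .$$

1. *If $\sum_i\mu_i<\infty$, then $\alpha^*>0$ iff $\delta^{\rm DN}<\infty$.*
2. *If $\sum_i\mu_i=\infty$, then $\alpha^*>0$ iff $\delta^{\rm ND}<\infty$.*

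*Moreover, $(4\kappa)^{-1}\le\alpha^*\le\kappa^{-1}$, where $\kappa=\kappa^{\rm NN}$ if $b_0>0$, $\kappa=\kappa^{\rm DD}$ if $b_0=0$, and*

$$\frac1{\kappa^{\rm NN}}=\inf_{0\le n<m}\frac{\mu[0,n]^{-1}+\mu[m,\infty)^{-1}}{\nu[n,m-1]},\qquad \frac1{\kappa^{\rm DD}}=\inf_{1\le n\le m}\frac{\big(\sum_{i=1}^n(\mu_ia_i)^{-1}\big)^{-1}+\nu[m,\infty)^{-1}}{\mu[n,m]} .$$

The original proof identifies $\alpha^*$ with an eigenvalue, estimates the Dirichlet eigenvalue by capacity, and reaches the ergodic case through dual variational formulas. Chen (2012) and Liao (2015) avoid capacity. They cut the state space at a balancing point and apply the one-sided Hardy inequality to each piece. Here we treat both boundaries at once and work directly with $\alpha^*$.

The idea is easiest to see in the continuous setting; this paragraph is motivation only. For the operator $\mu(x)^{-1}\,\mathrm d^2/\mathrm dx^2$ on $(0,\ell)$, put $L=1/x$ and $R=1/(\ell-x)$. The definition of $\theta=1/\kappa^{\rm DD}$ says that $\theta\int_x^y\mu\le L(x)+R(y)$ for $x\le y$. A running minimum then gives a function $w$ with $-R\le w\le L$ and $w'\le-\theta\mu$. The function $v=(w+L-R)/4$ lies between $-R/2$ and $L/2$, so

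$$v'\le-\tfrac14\big(\theta\mu+L^2+R^2\big)\le-\tfrac14\theta\mu-v^2 .$$

Thus $h=\exp\int v$ satisfies $h''\le-\theta\mu h/4$, which forces decay at rate $\theta/4$.

Section 2 carries this out for chains and proves the upper estimate. Section 3 reduces the ergodic case to Section 2. The cases are assembled in Section 4, and the earlier work is discussed further in Section 5.

## 2. Absorbing (Dirichlet) boundaries: basic estimates

In this section the state space is $\{1,2,\dots\}$ and (1.1) is not assumed. All rates are positive, except that the killing rate $a_1$ may be zero, in which case the state $1$ is reflecting. Let $\mu$ be any positive solution of $\mu_{k+1}a_{k+1}=\mu_kb_k$, and let $\nu_k=(\mu_kb_k)^{-1}$. The operator of the process is

$$\Omega h(k)=b_k(h_{k+1}-h_k)+a_k(h_{k-1}-h_k),\qquad k\ge1,\quad h_0:=0 .$$

Define

$$L_k=\bigg(\sum_{i=1}^k\frac1{\mu_ia_i}\bigg)^{-1},\qquad R_k=\frac1{\nu[k,\infty)},\qquad \frac1\kappa=\inf_{1\le n\le m}\frac{L_n+R_m}{\mu[n,m]} .$$

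Since $1/L_{k+1}=1/L_k+\nu_k$ and $1/R_k=\nu_k+1/R_{k+1}$, we have

$$L_k-L_{k+1}=\nu_kL_kL_{k+1},\qquad R_{k+1}-R_k=\nu_kR_kR_{k+1}. \tag{2.1}$$

These identities remain true when $L\equiv0$ (that is, $a_1=0$) or $R\equiv0$ (that is, $\sum_k\nu_k=\infty$), so those cases need no separate treatment.

**Theorem 2.1 (Basic estimates).** *The decay rate of the minimal process,*

$$\alpha_0=\sup\big\{\alpha\ge0:\ p_{ij}(t)=O(e^{-\alpha t})\text{ for all }i,j\ge1\big\},$$

*satisfies $(4\kappa)^{-1}\le\alpha_0\le\kappa^{-1}$.*

The link between $\alpha_0$ and $\Omega$ is the drift condition

$$h_k>0\quad\text{and}\quad\Omega h(k)\le-\lambda h_k,\qquad k\ge1. \tag{2.2}$$

The next lemma is classical (Kingman (1963), Tweedie (1974)). We include its proof.

**Lemma 2.2.** *Let $\lambda\ge0$. If (2.2) has a solution, then $\lambda\le\alpha_0$. If $\lambda<\alpha_0$, then (2.2) has a solution.*

*Proof.* (a) Let $h$ solve (2.2). On $\{1,\dots,N\}$ we have $\Omega_Nh\le\Omega h\le-\lambda h$. The matrix $e^{t\Omega_N}$ has nonnegative entries, so

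$$\frac{\mathrm d}{\mathrm dt}\,e^{\lambda t}e^{t\Omega_N}h=e^{\lambda t}e^{t\Omega_N}(\Omega_N+\lambda)h\le0 .$$

Hence $(e^{t\Omega_N})_{ij}h_j\le e^{-\lambda t}h_i$. By (F1), $p_{ij}(t)\le e^{-\lambda t}h_i/h_j$.

(b) Let $\lambda<\alpha_0$. Then $h_k=\int_0^\infty e^{\lambda t}p_{k1}(t)\,\mathrm dt$ is finite and positive. By the backward equation and an integration by parts,

$$\Omega h(k)=\int_0^\infty e^{\lambda t}p_{k1}'(t)\,\mathrm dt=-p_{k1}(0)-\lambda h_k\le-\lambda h_k. \qquad\square$$

*Proof of Theorem 2.1.* For a function $h$, write $\varphi_k=\mu_ka_k(h_k-h_{k-1})$. Then

$$h_{k+1}-h_k=\nu_k\varphi_{k+1},\qquad \mu_k\,\Omega h(k)=\varphi_{k+1}-\varphi_k,\qquad k\ge1. \tag{2.3}$$

(a) *The lower estimate.* Let $\theta=\kappa^{-1}\in[0,\infty)$, and define

$$w_k=\min_{1\le n\le k}\big(L_n-\theta\mu[n,k]\big),\qquad v_k=\frac{w_k+L_k-R_k}4,\qquad u_k=v_k+\frac{\theta\mu_k}4 .$$

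The definition of $\kappa$ gives $w_k\ge-R_k$. Taking $n=k$ in the minimum gives $w_k+\theta\mu_k\le L_k$. Therefore

$$-R_k/2\le v_k\le u_k\le L_k/2. \tag{2.4}$$

Restricting the minimum in $w_{k+1}$ to $n\le k$ gives $w_{k+1}+\theta\mu_{k+1}\le w_k$. Hence, by (2.1),

$$v_k-u_{k+1}\ \ge\ \frac{\nu_k}4\big(L_kL_{k+1}+R_kR_{k+1}\big)\ \ge\ \nu_kv_ku_{k+1}. \tag{2.5}$$

The last step follows from (2.4): the product $v_ku_{k+1}$ is at most $L_kL_{k+1}/4$ if both factors are positive, at most $R_kR_{k+1}/4$ if both are negative, and at most $0$ otherwise.

Our test function is

$$h_1=1,\qquad h_{k+1}=(1+\nu_kv_k)\,h_k. \tag{2.6}$$

It is positive because $\nu_kv_k\ge-\nu_kR_k/2\ge-1/2$. By (2.3) and (2.5),

$$\varphi_{k+1}=v_kh_k\ge u_{k+1}(1+\nu_kv_k)h_k=u_{k+1}h_{k+1}.$$

Also $\varphi_1=L_1h_1\ge u_1h_1$. Thus, for every $k\ge1$,

$$\mu_k\,\Omega h(k)=\varphi_{k+1}-\varphi_k\le(v_k-u_k)h_k=-\frac\theta4\,\mu_kh_k .$$

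Lemma 2.2 now gives $\alpha_0\ge\theta/4$.

(b) *The upper estimate.* We may assume that $\alpha_0>0$. Let $0\le\lambda<\alpha_0$, let $h$ solve (2.2), and fix $n\le m$. By (2.3) and a summation by parts,

$$\lambda\mu[n,m]\le\sum_{k=n}^m\frac{\varphi_k-\varphi_{k+1}}{h_k}=\frac{\varphi_n}{h_n}-\frac{\varphi_{m+1}}{h_m}-\sum_{k=n+1}^m\varphi_k\Big(\frac1{h_{k-1}}-\frac1{h_k}\Big).$$

The last sum is nonnegative, since $\varphi_k$ has the sign of $h_k-h_{k-1}$.

It remains to bound the two boundary terms. By (2.2) and (2.3), $\varphi$ is nonincreasing. If $a_1>0$, then $h_n=\sum_{k=1}^n\varphi_k/(\mu_ka_k)\ge\varphi_n/L_n$. If $a_1=0$, then $\varphi_n\le\varphi_1=0$. In either case, $\varphi_n/h_n\le L_n$. Similarly, for every $M\ge m$,

$$h_m>h_m-h_{M+1}=-\sum_{k=m}^M\nu_k\varphi_{k+1}\ge-\varphi_{m+1}\,\nu[m,M],$$

and so $-\varphi_{m+1}/h_m\le R_m$. We conclude that $\lambda\mu[n,m]\le L_n+R_m$. Hence $\lambda\le\kappa^{-1}$, and we let $\lambda\uparrow\alpha_0$. $\square$

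The criterion will be read off from the following comparison.

**Lemma 2.3.** *Let $\delta_L=\sup_n\mu[n,\infty)/L_n$ and $\delta_R=\sup_m\mu[1,m]/R_m$. If $\sum_k\nu_k=\infty$, then $\kappa=\delta_L$. Otherwise,*

$$\kappa\le\delta_R\le(1+L_1/R_1)\,\kappa .$$

*Proof.* We have $\kappa=\sup_{n\le m}\mu[n,m]/(L_n+R_m)$. In the first case $R\equiv0$, and the assertion follows. In the second case, $\kappa\le\delta_R$ is clear. Since $R_m\ge R_1>0$, we also have $\mu[1,m]\le\kappa(L_1+R_m)\le\kappa(1+L_1/R_1)R_m$. $\square$

## 3. Dual approach (ergodic case)

Return to the setting of Section 1, with $b_0>0$. Following Karlin and McGregor (1957), define the dual rates on $\{1,2,\dots\}$ by

$$\hat a_k=b_{k-1},\qquad \hat b_k=a_k .$$

Section 2 applies to these rates, and the resulting objects carry a hat. We may take $\hat\mu_k=\nu_{k-1}=(\mu_ka_k)^{-1}$. Then $\hat\mu_k\hat a_k=1/\mu_{k-1}$ and $\hat\mu_k\hat b_k=1/\mu_k$, so that

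$$\hat L_n=\mu[0,n-1]^{-1},\qquad \hat R_m=\mu[m,\infty)^{-1},\qquad \hat\mu[n,m]=\nu[n-1,m-1].$$

Consequently,

$$\hat\kappa=\kappa^{\rm NN},\qquad \hat\delta_R=\delta^{\rm DN}. \tag{3.1}$$

**Proposition 3.1.** *Let $b_0>0$ and $\sum_i\nu_i=\infty$. Then $\alpha^*=\hat\alpha_0$.*

*Proof.* (a) First, we prove the duality formula (cf. Siegmund (1976))

$$\hat p_{jk}(t)=\sum_{l=0}^{j-1}\big(p_{k-1,l}(t)-p_{kl}(t)\big),\qquad j,k\ge1. \tag{3.2}$$

Let $N\ge\max\{j,k\}$, and let $Q_N$ be the $Q$-matrix of the original chain on $\{0,\dots,N\}$ with $b_N$ replaced by $0$. For a function $f$ on this set, let $\nabla f$ be the row vector with entries $d_i=f_{i-1}-f_i$, $1\le i\le N$. With $d_0=d_{N+1}=0$, we have $Q_Nf(i)=a_id_i-b_id_{i+1}$. Hence

$$(\nabla Q_Nf)_i=a_{i-1}d_{i-1}-(b_{i-1}+a_i)d_i+b_id_{i+1}=\big((\nabla f)\,\hat\Omega_N\big)_i .$$

It follows that $\nabla(e^{tQ_N}f)=(\nabla f)\,e^{t\hat\Omega_N}$. If $f$ is the indicator of $\{0,\dots,j-1\}$, then $\nabla f$ is the $j$th unit vector. This gives (3.2) with $e^{t\hat\Omega_N}$ and $e^{tQ_N}$ in place of $\hat p(t)$ and $p(t)$.

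Now let $N\to\infty$. The left-hand side converges by (F1). The $Q_N$-chain can be made to agree with the original one until the latter hits $N+1$, and this hitting time tends to infinity by (F3). So the right-hand side converges too, and (3.2) is proved.

(b) Since $\pi_l$ does not depend on the starting point, we may subtract it from both terms in (3.2). This shows that $\hat\alpha_0\ge\alpha^*$.

Conversely, let $0<\lambda<\hat\alpha_0$. By (3.2), with $\hat p_{0k}:=0$,

$$p_{k-1,j}(t)-p_{kj}(t)=\hat p_{j+1,k}(t)-\hat p_{jk}(t)=O(e^{-\lambda t}),\qquad j\ge0,\ k\ge1 .$$

By the backward equation, $p_{ij}'(t)$ is a linear combination of at most two such differences. Therefore $|p_{ij}(t)-\pi_j|\le\int_t^\infty|p_{ij}'(s)|\,\mathrm ds=O(e^{-\lambda t})$, and so $\alpha^*\ge\hat\alpha_0$. $\square$

## 4. Proof of the main theorem and an example

*Proof of Theorem 1.1.* In each case we first obtain the basic estimates. They imply that $\alpha^*>0$ iff $\kappa<\infty$, and it then remains to compare $\kappa$ with the relevant $\delta$.

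(a) *Let $b_0=0$.* By (F2), $\alpha^*=\alpha_0$. Theorem 2.1 gives the estimates with $\kappa=\kappa^{\rm DD}$. In Lemma 2.3 we have $\delta_L=\delta^{\rm DN}$ and $\delta_R=\delta^{\rm ND}$. By (1.1), there are three possibilities.

- If $\sum_i\mu_i<\infty$ and $\sum_i\nu_i=\infty$, then $\kappa=\delta^{\rm DN}$.
- If $\sum_i\mu_i=\infty$ and $\sum_i\nu_i<\infty$, then $\kappa<\infty$ iff $\delta^{\rm ND}<\infty$.
- If both series diverge, then $\kappa=\delta^{\rm DN}=\infty=\delta^{\rm ND}$.

(b) *Let $b_0>0$ and $\sum_i\mu_i=\infty$.* Again $\pi\equiv0$ by (F2). After a shift of the state space by one, we are in the setting of Section 2 with zero killing rate, so $L\equiv0$. In the original labels, the constant $\kappa$ of Theorem 2.1 is

$$\sup_{0\le n\le m}\mu[n,m]\,\nu[m,\infty)=\delta^{\rm ND}.$$

Since $\mu[m,\infty)=\infty$ for all $m$, we also have $\kappa^{\rm NN}=\sup_{n<m}\mu[0,n]\,\nu[n,m-1]=\delta^{\rm ND}$. This gives both the estimates and the criterion.

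(c) *Let $b_0>0$ and $\sum_i\mu_i<\infty$.* By (1.1), $\sum_i\nu_i=\infty$. The estimates follow from Proposition 3.1, Theorem 2.1 and (3.1). Since $\sum_k\hat\nu_k=\mu[1,\infty)<\infty$, Lemma 2.3 and (3.1) show that $\kappa^{\rm NN}<\infty$ iff $\delta^{\rm DN}<\infty$. $\square$

The following standard example shows what the test function looks like.

**Example 4.1.** Let $b_0=0$, and let $a_i=a$, $b_i=b$ for $i\ge1$, with $\gamma=b/a<1$. Then

$$\mu_k=\gamma^{k-1},\qquad R\equiv0,\qquad L_k=\frac{a(1-\gamma)\gamma^{k-1}}{1-\gamma^k},\qquad \theta=a(1-\gamma)^2 .$$

The minimum defining $w_k$ is attained at $n=k$, and (2.6) becomes

$$\frac{h_{k+1}}{h_k}=1+\frac{1-\gamma}{2\gamma(1-\gamma^k)}-\frac{(1-\gamma)^2}{4\gamma}.$$

As $\gamma\uparrow1$, this ratio tends to $1+1/(2k)$, which corresponds to the growth $\sqrt k$ familiar from Hardy's inequality. The exact rate is known to be $\alpha^*=(\sqrt a-\sqrt b)^2$ (cf. Chen (2010, Example 5.3)). Thus $\kappa\alpha^*=(1+\sqrt\gamma)^{-2}$ takes every value in $(1/4,1)$, and neither constant in Theorem 1.1 can be improved.

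## 5. Notes

### 5.1 Two by-products

Theorem 2.1 does not use (1.1). It therefore applies to the minimal process also when both series in (1.1) converge.

The bilateral Hardy inequality, on which the earlier proofs rest, is a consequence of part (a) of the proof of Theorem 2.1. Let $f$ have finite support, with $f_0=0$, and let $h$ be given by (2.6). For $k\ge2$, the arithmetic–geometric mean inequality gives

$$(f_k-f_{k-1})^2\ge(h_k-h_{k-1})\Big(\frac{f_k^2}{h_k}-\frac{f_{k-1}^2}{h_{k-1}}\Big).$$

Multiply by $\mu_ka_k$, sum over $k\ge2$, and add $\mu_1a_1f_1^2=\varphi_1f_1^2/h_1$. The result is

$$\sum_{k\ge1}\mu_ka_k(f_k-f_{k-1})^2\ge\sum_{k\ge1}(\varphi_k-\varphi_{k+1})\frac{f_k^2}{h_k}\ge\frac1{4\kappa}\sum_{k\ge1}\mu_kf_k^2 .$$

### 5.2 Remarks on earlier work

Theorem 1.1 is due to Chen (2010); only the proof is offered here as new. The variational formulas and approximating procedures of that paper are separate results, which are neither used nor reproved.

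With one absorbing boundary, estimates with factor 4 go back to Kac and Krein (1958) and Muckenhoupt (1972). For birth–death processes, see Miclo (1999) and Chen (2000). Kanjilal (2026) gives martingale proofs of the one-sided inequalities for general measures.

The closest works on the two-sided constants are the following.

- Chen (2010) uses a capacitary inequality extending that of Fukushima and Uemura (2003).
- Chen (2012) combines the splitting theorem of Chen, Zhang and Zhao (2003) with the one-sided estimates.
- Liao (2015) treats general exponents in the discrete case. The weight of a site or an edge is divided between two half-problems so as to balance their one-sided constants.
- Miller, Walkington and Wang (2018) obtain the analog of $\kappa^{\rm NN}$ on finite graphs. They cut at the zero set of an eigenfunction and apply Muckenhoupt's inequality on each side.

All of these estimate an eigenvalue. To reach Theorem 1.1, one must still identify that eigenvalue with $\alpha^*$, as in Chen (1991) and Chen (2010, Proposition 1.2). In the present proof, (2.4)–(2.6) replace both the splitting and the one-sided inequality, and no eigenvalue appears.

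Several ingredients are borrowed. Passing from $h$ to the Riccati variable $h'/h$ is classical in oscillation theory (Hille (1948)), and Bobkov and Götze (2009) use it for Hardy inequalities. Controlling a potential through a suitable primitive, here $w$, is in the spirit of Hille's criterion and of Maz'ya and Verbitsky (2002). The running minimum is the usual reflection recursion of queueing theory. Lemma 2.2 and formula (3.2) are known, as indicated above, and van Doorn (1985) uses the same duality to study the convergence rate. What we have not found in the literature is the choice $v=(w+L-R)/4$, which turns the definition of $\kappa$ directly into a solution of the drift condition.
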